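# ALGEBRAIC CYCLES IN THE FLAT TOPOLOGY

Claude

*Autonomous unpublished manuscript*

### Complex and Real Cycles on Arbitrary Projective Manifolds

**Abstract.** The group of algebraic cycles on projective space has the homotopy type of the group of all topological cycles. On other varieties, with the customary Chow topology, Hodge theory obstructs this comparison. We prove that it holds, in all positive degrees, on every smooth projective variety when cycles are given the flat metric defined by size, or by $\alpha$-mass for any $\alpha<1$. With finite coefficients it holds for the classical flat metric.

The reason is an approximation theorem: every null-homologous cycle of even dimension is a limit of algebraic cycles rationally equivalent to zero. Both statements fail for $\alpha=1$. The homotopy groups of real and averaged cycles on every smooth real projective variety are also determined.

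**Table of Contents**

1. Introduction.
2. Spaces of topological cycles.
3. Spaces of complex cycles.
4. Spaces of real cycles.
5. Proof of Theorem 3.1.
6. Proof of Theorems 3.2, 3.3 and 4.1.

A. Appendix: Normed groups and Almgren's theorem.

## §1. Introduction

Lawson [L] proved that the group of algebraic $p$-cycles on $\mathbb P^n$ is homotopy equivalent to the group of all integral $2p$-cycles. By Almgren's theorem [A], its homotopy groups are therefore homology groups of $\mathbb P^n$. Lam [Lam] and Lawson, Lima-Filho and Michelsohn [LLM] determined the homotopy types of the corresponding groups of real cycles. These results raise the problem of comparing algebraic with topological cycles on an arbitrary smooth projective variety $X$ of dimension $n$.

The group $\mathcal Z_p(X)$ of algebraic $p$-cycles is usually given the *Chow topology*, built from the pieces of bounded degree. The comparison map
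$$\pi_j\mathcal Z_p(X)\longrightarrow H_{2p+j}(X;\mathbb Z)$$
then has image of Hodge level at most $j$ [FM]. Its kernel can be infinitely generated for $j=0$, even with finite coefficients [Cl], [T]. Friedlander and Mazur asked whether the source vanishes for $2p+j>2n$, and Suslin conjectured that the map is bijective for $j\ge n-p$ (see [FHW]). Suslin's conjecture implies the standard conjectures [B].

In this paper the same group is given a flat metric. The distance between two cycles is the least cost of a chain which joins them, where a piece of multiplicity $m$ costs $|m|^\alpha$ times its volume. For $\alpha=0$ the cost is the *size* of the chain, that is, the volume of its support. Our first main result is that, for every $X$ and every $0\le\alpha<1$,
$$\pi_j\mathcal Z_p(X)\ \cong\ H_{2p+j}(X;\mathbb Z)\qquad\text{for all } j\ge1, \tag{1.1}$$
while $\pi_0\mathcal Z_p(X)$ is the group of algebraic homology classes. With coefficients in $\mathbb Z/\nu$ the same is true for the classical flat metric.

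Behind (1.1) lies a theorem of Runge type:
$$\overline{\{\text{algebraic $p$-cycles rationally equivalent to }0\}}\ =\ \{\text{all null-homologous $2p$-cycles}\}. \tag{1.2}$$
The cycles on the right need not have any complex tangent planes. For example, the Clifford torus in $\mathbb P^2$ is a flat limit, modulo 2, of complex algebraic curves. The range of exponents is sharp, since (1.1) and (1.2) both fail in general for $\alpha=1$.

When $X$ is defined over $\mathbb R$, we obtain a splitting like the one found in [LLM] for projective space. The homotopy groups of the real cycles are the sum of the homology of $X$ modulo conjugation, suitably twisted, and the mod 2 homology of $X(\mathbb R)$.

The proofs rest on a single pencil. Let $u,w$ be rational functions. For $N$ large and $h$ small, the hypersurface
$$u^2(1+w^N)=h^2$$
is close to the pair $u=\pm h$ where $|w|<1$, and to the double hypersurface $u=0$ where $|w|>1$. This allows a thin slab to be moved onto its neighbor, up to rational equivalence and a small error. Two adjacent slabs become one slab of multiplicity two, and the cost drops by the factor $2^{\alpha-1}$. Iteration gives (1.2), and a general lemma on dense subgroups then gives (1.1).

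The continuous families that we construct have unbounded degree. So the questions of Friedlander–Mazur and Suslin, which concern the Chow topology, are not settled here. Nor do we determine the closure of $\mathcal Z_p(X)$ for $\alpha=1$.

Weak approximation of currents by subvarieties with real or complex weights was studied by Demailly [D] and Méo [Me]. In that setting the limits are necessarily of type $(p,p)$. The closure of rational equivalence in the Chow topology is studied by Hu [Hu]. Flat chains with weighted multiplicities are treated in general by White [W]. The Appendix extends Almgren's theorem to $\alpha$-mass, using approximate lifting in the manner of Michael [Mi]. Other proofs in the classical cases are in [GL] and [Ch]; the latter, like ours, proceeds through exact sequences.

## §2. Spaces of topological cycles

Let $X$ be a compact smooth semi-algebraic submanifold of a Euclidean space. Smooth projective varieties and their real loci are regarded in this way, through the embedding of projective space in the Hermitian matrices.

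A **$k$-chain** is a finite integer combination of oriented semi-algebraic $k$-dimensional submanifolds, considered as a current. Chains can be restricted to semi-algebraic sets and pushed forward by continuous semi-algebraic maps. They form a complex $C_*(X)$ which computes singular homology (see [HLTV]). We write $Z_k(X)$ for the cycles.

**Definition 2.1.** Fix $0\le\alpha<1$. The **$\alpha$-mass** of a $k$-chain $S$ with multiplicity function $m$ is
$$\mathbf M(S)=\int_{m\ne0}|m|^\alpha\,d\mathcal H^k .$$
The **flat norm** of a cycle $T$ is
$$\|T\|=\inf\{\mathbf M(S):\partial S=T\},$$
which is $\infty$ if $T$ does not bound. For coefficients in $\mathbb Z/\nu$ we make the same definitions with $\alpha=0$.

The $\alpha$-mass is subadditive, is additive on disjoint pieces, and is at most the ordinary mass. It satisfies $\mathbf M(lS)=|l|^\alpha\mathbf M(S)$ for integers $l\neq0$. By the area formula, $\mathbf M(f_*S)$ is at most the integral of $|m|^\alpha$ against the Jacobian of $f$.

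A nonzero cycle has positive norm. Indeed, in some small cylinder it is a single graph. Almost every fibre of the cylinder then meets any filling in a set whose length is bounded below.

For $\alpha=1$, and for $\mathbb Z/\nu$, the deformation theorem [F, §4.2] shows that $\|\cdot\|$ defines the classical flat topology. It also shows that semi-algebraic cycles are dense among all integral cycles.

The norm of a map into a normed group means its supremum norm. A normed group is **$LC^j$** if for each $\varepsilon>0$ there is $\delta>0$ such that every map $S^i\to A$ with $i\le j$ and norm $<\delta$ extends to a map of the disc of norm $<\varepsilon$. It is $LC^\infty$ if this holds for all $j$.

**Theorem 2.2.** *The group $Z_d(X)$ is $LC^\infty$, and Almgren's map is an isomorphism*
$$\Phi:\pi_jZ_d(X)\longrightarrow H_{d+j}(X)\qquad(j\ge0).$$
*The same holds with coefficients in $\mathbb Z/\nu$.*

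For ordinary mass this is Almgren's theorem. A proof for $\alpha$-mass, with the definition of $\Phi$, is given in the Appendix.

## §3. Spaces of complex cycles

Let $X$ be a smooth complex projective variety of dimension $n$, and let $0\le p<n$. Denote by
$$\mathcal R_p(X)\subset\mathcal Z_p(X)\subset Z_{2p}(X)$$
the groups of rationally trivial algebraic $p$-cycles and of all algebraic $p$-cycles. Both carry the flat norm.

On each Chow variety the classical flat norm induces the usual topology [L]. Hence the identity map of $\mathcal Z_p(X)$ is continuous from the Chow topology to the flat topology.

**Theorem 3.1.** *There is a constant $c$, depending only on $\alpha$, with the following property. For every chain $S\in C_{2p+1}(X)$ and every $\varepsilon>0$ there is a continuous path $\gamma:[0,1]\to\mathcal R_p(X)$ such that*
$$\gamma(0)=0,\qquad \|\gamma(t)\|\le c\,\mathbf M(S)\ \text{ for all } t,\qquad \|\gamma(1)-\partial S\|<\varepsilon .$$

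**Theorem 3.2.** *The closure of $\mathcal Z_p(X)$ in $Z_{2p}(X)$ is the open subgroup of cycles whose homology class is algebraic. The inclusion of $\mathcal Z_p(X)$ in its closure is a weak homotopy equivalence. Consequently*
$$\pi_0\mathcal Z_p(X)\cong H_{2p}^{\rm alg}(X;\mathbb Z)\qquad\text{and}\qquad \pi_j\mathcal Z_p(X)\cong H_{2p+j}(X;\mathbb Z)\quad\text{for } j\ge1 .$$

**Theorem 3.3.** *For every $\nu\ge2$, Theorems 3.1 and 3.2 hold for cycles with coefficients in $\mathbb Z/\nu$ and the classical flat topology.*

A topological abelian group is weakly equivalent to a product of Eilenberg–MacLane spaces. Thus
$$\mathcal Z_p(X)\ \simeq\ H^{\rm alg}_{2p}(X;\mathbb Z)\times\prod_{j=1}^{2(n-p)}K\big(H_{2p+j}(X;\mathbb Z),\,j\big).$$
For $X=\mathbb P^n$ this is the product found in [L]. The theorems also have the following immediate consequences.

**Corollary 3.4.**

1. *An algebraic cycle is homologous to zero if and only if it is rationally equivalent to cycles of arbitrarily small norm. This is also equivalent to its being joined to $0$ by a continuous path of algebraic cycles.*
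2. *The integral Hodge conjecture holds for $p$-cycles on $X$ if and only if $\mathcal Z_p(X)$ is dense in the group of cycles whose class is a Hodge class.*

The hypothesis $\alpha<1$ cannot be dropped.

**Proposition 3.5.** *Take $\alpha=1$ and $0<p<n$. Then some null-homologous $2p$-cycle is not a limit of algebraic cycles. If $H^{a,b}(X)\neq0$ for some $a\ge p+2$ with $a+b=2p+1$, then $\pi_1\mathcal Z_p(X)\to H_{2p+1}(X;\mathbb Z)$ is not surjective.*

**Proof.** For $\alpha=1$ integration of smooth forms is continuous. So limits of algebraic cycles have type $(p,p)$, and the boundary of a small general simplex does not.

For the second assertion we use Griffiths' observation [G]. Let $\varphi$ be a nonzero harmonic form of type $(a,b)$. It vanishes on subvarieties of dimension $p+1$. There are only countably many families of algebraic cycles, so $\int_S\varphi$ takes countably many values as $S$ ranges over chains with algebraic boundary.

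Along a loop $\gamma$ based at $0$, small fillings give chains $S_t$ with $\partial S_t=\gamma(t)$ for which $\int_{S_t}\varphi$ is continuous. This function is therefore constant. So $\varphi$ vanishes on the class of every loop. $\square$

## §4. Spaces of real cycles

Suppose now that $X$ is defined over $\mathbb R$, with conjugation $\sigma$, and that $1\le p<n$. The involution $\rho=(-1)^p\sigma_*$ of $C_*(X)$ sends a $p$-dimensional subvariety to its conjugate. As in [LLM], the **real** and **averaged** cycles are
$$\mathcal Z_p^{\mathbb R}(X)=\{c\in\mathcal Z_p(X):\rho c=c\},\qquad \mathcal Z_p^{av}(X)=(1+\rho)\mathcal Z_p(X).$$

Put $C^{av}_*(X)=(1+\rho)C_*(X)$. Using a semi-algebraic fundamental domain for $\sigma$, one sees that this complex consists of the $\rho$-invariant chains whose part on $X(\mathbb R)$ has even multiplicity. Projection to $X/\sigma$ identifies its homology as
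$$H_k^{av}(X)=\begin{cases}H_k(X/\sigma;\mathbb Z)& \text{if $p$ is even},\\ H_k(X/\sigma,X(\mathbb R);\widetilde{\mathbb Z})&\text{if $p$ is odd}.\end{cases}$$
Here $\widetilde{\mathbb Z}$ is the sign system on the complement of $X(\mathbb R)$.

Let $Z_{2p}^{av}(X)$ be the group of cycles in this complex, with the norm $\|\cdot\|_{av}$ defined by fillings in $C^{av}_{2p+1}(X)$. The proof of Theorem 2.2 covers this group as well.

A real $p$-cycle $c$ meets $X(\mathbb R)$ in dimension at most $p<2p$, so it lies in $Z_{2p}^{av}(X)$. Its real points form a cycle $\operatorname{Re}c\in Z_p(X(\mathbb R);\mathbb Z/2)$ [BH], which is zero when $c$ is averaged. We give $\mathcal Z_p^{\mathbb R}(X)$ the norm
$$\|c\|_{av}+\|\operatorname{Re}c\|.$$

**Theorem 4.1.** *Each of the inclusions*
$$\mathcal Z^{av}_p(X)\subset Z^{av}_{2p}(X),\qquad \mathcal Z^{\mathbb R}_p(X)\subset Z^{av}_{2p}(X)\times Z_p(X(\mathbb R);\mathbb Z/2)$$
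*has as its closure a union of components, and is a weak homotopy equivalence onto that closure. In particular, for all $j\ge1$,*
$$\pi_j\mathcal Z_p^{av}(X)\cong H^{av}_{2p+j}(X),\qquad \pi_j\mathcal Z_p^{\mathbb R}(X)\cong H^{av}_{2p+j}(X)\oplus H_{p+j}(X(\mathbb R);\mathbb Z/2).$$

For $X=\mathbb P^n$ the last summand gives the groups found by Lam for reduced real cycles. We do not claim that the first summand agrees with its counterpart in the Chow topology.

## §5. Proof of Theorem 3.1

We fix $p$ and use induction on $n$. For $n\le p$ there are no $(2p+1)$-chains, so we assume $n>p$ and that the theorem holds in all smaller dimensions.

### Paths

A **path for $S$ of radius $r$ and error $e$** is a continuous path $\gamma$ in $\mathcal R_p(X)$ with $\gamma(0)=0$, $\|\gamma(t)\|\le r$ for all $t$, and $\|\gamma(1)-\partial S\|\le e$.

**Lemma 5.1.** *Let $S=S_0+S_1+\dots+S_l$. Suppose that each $S_i$ with $i\ge1$ has a path of radius $\eta$ and error $e_i$. Then $S$ has a path of radius $\eta+\sum_{i\ge1}(\mathbf M(S_i)+e_i)$ and error $\mathbf M(S_0)+\sum_{i\geq1} e_i$.*

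**Proof.** Run the paths in succession, translating each to begin where the previous one ends. $\square$

**Lemma 5.2.** *If $S$ lies in a proper algebraic subset of $X$, then for every $\varepsilon>0$ it has a path of radius $\mathbf M(S)+\varepsilon$ and error $\varepsilon$.*

**Proof.** Stratify the subset by smooth locally closed subvarieties and resolve their closures. This gives a morphism $f:Y\to X$, with $Y$ smooth and projective of dimension $<n$, and a chain $\widetilde S$ with $f_*\widetilde S=S$. Moreover $f$ is injective almost everywhere on $\widetilde S$.

Cut $\widetilde S$ into finitely many disjoint pieces of very small $\alpha$-mass. By induction each piece has a path in $Y$ of very small radius and arbitrarily small error. The map $f$ is Lipschitz and preserves rational equivalence. The $\alpha$-masses of the images of the pieces add up to $\mathbf M(S)$. Now apply Lemma 5.1. $\square$

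### Thin layers

Let $E$ be a compact semi-algebraic Riemannian manifold with corners, of dimension $2p+2$. Let $u:E\to\mathbb C$ be smooth and semi-algebraic, with $0$ a regular value on every face. Suppose that $E_0=u^{-1}(0)$ is oriented. Only a neighborhood of $E_0$ will matter. Let $\kappa$ be the norm of the inverse of $du$ on the normal planes to $E_0$.

For a smooth semi-algebraic function $g:E\to\mathbb C$ and small $h>0$, the **layer** $L_h(g)$ is the image in $E$ of
$$\{(t,y)\in[0,h]\times E:\ u(y)=t\,g(y)\},$$
oriented as $[0,h]\times E_0$. Note that $L_h(0)=0$ and $\mathbf M(L_h(g))=O(h)$.

**Lemma 5.3.** *As $h\to0$,*
$$\|\partial L_h(g)-\partial L_h(g')\|\le h\int_{E_0}\kappa\,|g-g'|\,d\mathcal H^{2p}+O(h^2).$$

**Proof.** Put $g_\mu=(1-\mu)g'+\mu g$ and
$$W=\{(t,\mu,y)\in[0,h]\times[0,1]\times E:\ u(y)=t\,g_\mu(y)\}.$$
For small $h$ this is a bundle over $[0,h]\times[0,1]$, whose fibres converge smoothly to $E_0$ as $h\to 0$. The boundary of its image in $E$ consists of $\pm(L_h(g)-L_h(g'))$ and three further terms.

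The face $t=0$ maps into $E_0$ and contributes nothing. On the face $t=h$, as $\mu$ varies, the fibre moves with normal speed at most $h\kappa|g-g'|+O(h^2)$. This gives the stated integral. On the face lying in $\partial E$, the speeds are $O(1)$ in $t$ and $O(h)$ in $\mu$, so the volume is $O(h^2)$. $\square$

### A rational cut-off function

For even $N$ put
$$s(w)=\frac1{1+w^N},\qquad U_\delta=\{w:|1+w^N|<\delta\}.$$
The poles of $s$ lie on the unit circle and are not real. For small $\delta$, the set $U_\delta$ is a union of small discs around them.

Away from the poles, $\sqrt s$ has a holomorphic branch on $|w|\le1$ with $\sqrt s(0)=1$. Since $N$ is even, it also has one on $1\le|w|\le\infty$. Set
$$d_N=|\sqrt s-1|\ \text{ on } |w|<1,\qquad d_N=|\sqrt s|\ \text{ on } |w|>1 .$$
As $N\to\infty$, $d_N\to0$ uniformly on compact sets that miss the unit circle. Also $d_N\le1$ on the real axis. Finally,
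$$\int_{|w|\le3}d_N\,dA\longrightarrow0. \tag{5.1}$$
To see this, note that $|1+w^N|\ge|\sin(N\arg w)|$. So the functions $d_N$ are bounded in $L^{3/2}$ of the disc, and hence uniformly integrable.

### The case of divisors

**Proposition 5.4.** *Suppose $n=p+1$. Let $u$ be a nonconstant rational function, $I\subset\mathbb R$ a compact interval, and $Q\neq0$ the restriction of the chain $u^{-1}(I)$ to a semi-algebraic set $\Omega$. If $2^{\alpha-1}<\theta<1$, then $Q$ has a path of radius $3\mathbf M(Q)$ and error $\theta\,\mathbf M(Q)$.*

**Proof.** *Step 1: replacing $\Omega$ by a set $|w|\le1$.* Volume on $u^{-1}(I)$ is a finite measure for which proper subvarieties are null. The limits in measure of rational functions form a closed algebra. So the sets whose indicator functions belong to this algebra form a $\sigma$-algebra.

For rational $f$ and all but countably many $r>0$, this $\sigma$-algebra contains $\{|f|<r\}$, because its indicator is the limit almost everywhere of $(1+(f/r)^l)^{-1}$. It therefore contains all Borel sets.

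Choose a rational function $g$ close in measure to the indicator of $\Omega$, and put $w=r(1-g)$ with $r$ near $2$. For an interval $J$ let
$$Q_J=u^{-1}(J)\cap\{|w|\le1\}.$$
Then $\mathbf M(Q-Q_I)$ is as small as we please.

Blow up to obtain a smooth $Y$ on which $u$ and $w$ are morphisms to $\mathbb P^1$. Call $t\in I$ *good* if it is a regular value of $u$, and the restriction of $w$ to $u^{-1}(t)$ has no critical value on the unit circle. Critical values of a morphism to $\mathbb P^1$ are finite in number. By Fubini's theorem we may thus choose $r$ so that almost every $t$ is good, and so that $w$ itself has no critical value on the unit circle.

*Step 2: moving a slab.* We claim that, for good $t$, for $\varepsilon>0$, and for all small $h$,
$$Q_{[t,t+h]}-Q_{[t-h,t]}\ \text{ has a path of radius } O(h) \text{ and error } \varepsilon h. \tag{5.2}$$
It suffices to prove this in $Y$. We may take $t=0$. Put
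$$D=u^{-1}(0),\qquad \psi=u^2(1+w^N),\qquad \Gamma_h=\psi^{-1}[0,h^2].$$
The cycles $\partial\,\psi^{-1}[0,\tau]=\operatorname{div}(1-\tau/\psi)$, for $0\le\tau\le h^2$, form a continuous path in $\mathcal R_p(Y)$. Its radius is at most $\mathbf M(\Gamma_h)$.

Off $w^{-1}(U_\delta)$, the chain $\Gamma_h$ is $L_h(\sqrt s)+L_h(-\sqrt s)$, taken over the two regions $|w|\le1$ and $|w|\ge1$. The chain in (5.2) is $L_h(1)+L_h(-1)$, taken over the first region. For small $\delta$ the boundaries of these regions consist of regular values of $w|_D$, so Lemma 5.3 applies. The error of our path is therefore at most
$$2h\int_D\kappa\,d_N(w)+\mathbf M\big(\Gamma_h\cap w^{-1}U_\delta\big)+\mathbf M\big(Q_{[-h,h]}\cap w^{-1}U_\delta\big)+O(h^2). \tag{5.3}$$

The image under $w$ of the volume measure of $D$ has bounded density near the unit circle. By (5.1), the integral in (5.3) tends to $0$ as $N\to\infty$. Fix $N$ large. The third term of (5.3) is at most $C\delta^2h+o(h)$.

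It remains to bound the second term. Near a pole use $x=1+w^N$ as a coordinate, so that $\Gamma_h$ is given by $x=\tau u^{-2}$. Choose $r_0$ such that $(u,x)$ is a submersion where $|u|,|x|\le r_0$, and let $\delta\le r_0$.

Where $|u|\ge r_0$, the function $u^{-2}$ is bounded and holomorphic, and $x$ is a submersion along $x=0$. This part of $\Gamma_h$ has volume $O(h^2)$.

Where $|u|\le r_0$, the volume is at most a constant times that of the corresponding chain in the $(u,x)$-plane. Parametrize that chain by $(u,\tau)$. The Jacobian is
$$|u|^{-2}\big(1+4\tau^2|u|^{-6}\big)^{1/2}\le |u|^{-2}+2\tau|u|^{-5},$$
and the domain is $\sqrt{\tau/\delta}\le|u|\le r_0$, $0\le\tau\le h^2$. The integral is at most
$$O\big(h^2\log(1/h)\big)+\tfrac{8\pi}{3}\,\delta^{3/2}h .$$

The constants $C$ do not depend on $\delta$. Choosing $\delta$ small makes (5.3) less than $\varepsilon h$ for all small $h$. These estimates also show that $\mathbf M(\Gamma_h)=O(h)$. This proves (5.2).

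*Step 3: doubling.* We now measure everything in $X$. Observe that
$$Q_{[t-h,t+h]}=\big(Q_{[t,t+h]}-Q_{[t-h,t]}\big)+2\,Q_{[t-h,t]} .$$
By the coarea formula, $\mathbf M(Q_J)$ is the integral over $J$ of an integrable function. At its Lebesgue points,
$$\mathbf M(2Q_{[t-h,t]})=2^{\alpha-1}\,\mathbf M(Q_{[t-h,t+h]})+o(h).$$
So for almost every $t$ and all small $h$, the chain $Q_{[t-h,t+h]}$ has a path of radius $\varepsilon$ and error $2^{\alpha-1}\mathbf M(Q_{[t-h,t+h]})+2\varepsilon h$.

By Vitali's theorem, finitely many disjoint intervals of this kind in $I$ carry all but $\varepsilon$ of the $\alpha$-mass of $Q_I$. Lemma 5.1, with $\varepsilon$ small, completes the proof. $\square$

### Totally real directions

A slab with more real directions is moved by a piece of the same hypersurface.

**Proposition 5.5.** *Give $\mathbb C^n$ a constant metric and coordinates $(u,w,z)\in\mathbb C\times\mathbb C\times\mathbb C^{n-2}$. Let $V=\mathbb R\times\mathbb R\times V'$, where $V'$ is a real subspace of dimension $2p-1$. If $\theta>2^{\alpha-1}$, there exist a box $Q\subset V$ centered at $0$ and a chain $H$ lying in an algebraic hypersurface such that*
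$$\|\partial Q-\partial H\|<\theta\,\mathbf M(Q).$$

**Proof.** Let $R\subset V'$ be a centered cube of side $\ell$. Put
$$Q_+=[0,h]\times[-1,1]\times R,\qquad Q_-=[-h,0]\times[-1,1]\times R,\qquad Q=Q_++Q_- .$$
Then $\mathbf M(Q)$ is a constant times $h\ell^{2p-1}$.

Let $B$ be the rectangle $[-2,2]\times[0,2]$ in the $w$-plane, with $U_\delta$ removed. Consider the image of $[0,h]\times B\times R$ under the two branches of
$$(t,w,z)\longmapsto\big(\pm t\sqrt{s(w)},\,w,\,z\big).$$
Its boundary is $H-\Lambda$, where $H$ comes from $t=0,h$ and $\Lambda$ comes from $[0,h]\times\partial(B\times R)$. Thus $\partial H=\partial\Lambda$, and $H$ lies in the hypersurface
$$u\,\big(u^2(1+w^N)-h^2\big)=0 .$$

Cut the faces of $B\times R$ along $|w|=1$. Then $\Lambda$ is a sum of layers $L_h(\pm\sqrt s)$, one pair for each piece. Apply Lemma 5.3, comparing $\pm\sqrt s$ with $\pm1$ on the piece $[-1,1]\times R$ and with $0$ on all other pieces. This gives
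$$\|\partial\Lambda-\partial(Q_+-Q_-)\|\le Ch\Big[\ell^{2p-1}\Big(\int_{\beta}d_N+C_N\,\delta^{1/2}\Big)+\ell^{2p-2}\int_B|\sqrt s|\Big]+O(h^2).$$
Here $\beta$ is the boundary of the rectangle, and the term $C_N\delta^{1/2}$ comes from $\partial U_\delta$.

By dominated convergence $\int_\beta d_N\to0$, and by (5.1) the integral over $B$ is bounded. Choose in turn $N$ large, $\delta$ small, $\ell$ large and $h$ small. The right side is then an arbitrarily small fraction of $\mathbf M(Q)$. Finally,
$$Q=(Q_+-Q_-)+2Q_-,\qquad \mathbf M(2Q_-)=2^{\alpha-1}\mathbf M(Q).\qquad\square$$

### End of the proof

Fix $2^{\alpha-1}<\theta'<\theta<1$. Let $S\ne0$ be a $(2p+1)$-chain, and let $x$ be a point near which $S$ is a smooth submanifold of constant multiplicity. Almost every point of $S$ is of this kind.

Choose rational functions on $X$ that form local coordinates at $x$ and identify $T_xS$ with
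$$V=\mathbb R^a\times\mathbb C^b\times0\subset\mathbb C^n,\qquad a+2b=2p+1 .$$
Note that $a$ is odd. For a box $Q\subset V$ centered at $0$, let $S_\lambda$ be the part of $S$ near $x$ that is a graph over $\lambda Q$, taken with multiplicity one. As $\lambda\to0$, the straight-line homotopy over $\partial(\lambda Q)$ gives
$$\|\partial S_\lambda-\partial(\lambda Q)\|=o(\lambda^{2p+1}),\qquad \mathbf M(S_\lambda)=(1+o(1))\,\mathbf M(\lambda Q).$$

We claim that $Q$ can be chosen so that, for every $\eta>0$ and all small $\lambda$,
$$S_\lambda\ \text{ has a path of radius }\eta\text{ and error }\theta'\,\mathbf M(S_\lambda). \tag{5.4}$$
There are three cases. In the last two we apply the Proposition with a constant slightly smaller than $\theta'$.

* If $a+b<n$, any box lies in a coordinate hypersurface. Apply Lemma 5.2.
* If $a+b=n$ and $a=1$, then $n=p+1$. The chain $\lambda Q$ has the form required in Proposition 5.4, with $u$ the first coordinate.
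* If $a\ge3$, take $Q$ and $H$ from Proposition 5.5, using the metric of $T_xX$. Dilate $Q$, $H$ and the filling of $\partial Q-\partial H$ by $\lambda$. The chart distorts their $\alpha$-masses by a factor $1+o(1)$. The chain $\lambda H$ has $\alpha$-mass $O(\lambda^{2p+1})$ and lies in an algebraic hypersurface of $X$. Apply Lemma 5.2 to it.

This proves (5.4). Multiplying a path by the multiplicity $m$ of $S$ scales its radius and error by at most $|m|^\alpha$, and only finitely many $m$ occur.

At each point the sets $S_\lambda$ shrink regularly. By Vitali's theorem, in the form where the regularity constant may depend on the point [S, Ch. IV, §3], finitely many disjoint ones carry all but an arbitrarily small part of $\mathbf M(S)$. Lemma 5.1 now shows that $S$ has a path $\gamma_0$ of radius $3\mathbf M(S)$ and error less than $\theta\,\mathbf M(S)$.

Write $\partial S-\gamma_0(1)=\partial S_1$ with $\mathbf M(S_1)<\theta\,\mathbf M(S)$, and repeat the construction with $S_1$. After $l$ steps the concatenated path has error less than $\theta^l\,\mathbf M(S)$ and radius at most $3(1-\theta)^{-1}\mathbf M(S)$. This proves Theorem 3.1. $\square$

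## §6. Proof of Theorems 3.2, 3.3 and 4.1

Call a subgroup $A$ of a normed group $Z$ **locally arcwise dense** if for every $\varepsilon>0$ there is $\delta>0$ with the following property. For each $z\in Z$ with $\|z\|<\delta$, there are paths in $A$ that start at $0$, have norm $<\varepsilon$, and end arbitrarily close to $z$. The next result is proved in the Appendix.

**Proposition 6.1.** *If $Z$ is $LC^\infty$ and $A\subset Z$ is locally arcwise dense, then $A$ is $LC^\infty$, its closure $\overline A$ is open, and $A\to\overline A$ is a weak homotopy equivalence.*

**Proof of Theorem 3.2.** Theorem 3.1 shows that $\mathcal Z_p(X)$ is locally arcwise dense in $Z_{2p}(X)$, and that its closure contains all boundaries. Apply Theorem 2.2 and Proposition 6.1. $\square$

**Proof of Theorem 3.3.** Lift a chain mod $\nu$ to an integral chain with the same support. Apply Theorem 3.1 with $\alpha=0$, and reduce the resulting path mod $\nu$. Reduction does not increase norms. The rest is as above. $\square$

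**Proof of Theorem 4.1.** It suffices to show that both subgroups are locally arcwise dense.

Every $S\in C_{2p+1}^{av}(X)$ can be written as $(1+\rho)S'$ with $\mathbf M(S')\le\mathbf M(S)$. Also $\|(1+\rho)T\|_{av}\le2\|T\|$. So if $\gamma$ is a path for $S'$ given by Theorem 3.1, then $(1+\rho)\gamma$ is the required path for $S$. This settles the averaged cycles.

Since averaged cycles have zero real part, the same paths handle elements $(T,0)$ of the product. It remains to treat $(0,\partial S)$, where $S$ is a $(p+1)$-chain mod 2 in $X(\mathbb R)$.

Let $f:Y\to X$ be a resolution, defined over $\mathbb R$, of the Zariski closure of the support of $S$. Then $\dim Y=p+1$, and $S=f_*\widetilde S$ for a semi-algebraic set $\widetilde S\subset Y(\mathbb R)$ on which $f$ is injective almost everywhere.

By the Weierstrass theorem there is a real rational function $F$, regular on $Y(\mathbb R)$ and nonconstant on each component of $Y$, such that $\{F\le0\}$ differs from $\widetilde S$ by a set of arbitrarily small measure. Choose $t_0<0$ below the minimum of $F$ on $Y(\mathbb R)$, and put
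$$\beta(t)=f_*\operatorname{div}\frac{F-t}{F-t_0},\qquad t_0\le t\le0 .$$

A real function changes sign exactly along divisors of odd order. Moreover $\operatorname{Re}$ commutes with $f_*$, because the number of real points in a general finite real fibre has the parity of the degree. Hence
$$\operatorname{Re}\beta(t)=\partial f_*\{F\le t\}.$$
This is a continuous path from $0$ that ends close to $\partial S$. Its norm exceeds $\mathbf M(S)$ by arbitrarily little.

The path $\beta$ is also continuous for $\|\cdot\|_{av}$. Indeed, the chains $f_*F^{-1}[t,t']$ are $\rho$-invariant and meet $X(\mathbb R)$ in dimension at most $p+1<2p+1$, so they lie in $C^{av}_{2p+1}(X)$.

By the first part of the proof and Lemma A.1, there is a path $\beta'$ of averaged cycles that starts at $0$ and is uniformly as close to $\beta$ as we wish in $\|\cdot\|_{av}$. Then $\beta-\beta'$ is the required path. $\square$

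## §A. Appendix: Normed groups and Almgren's theorem

### A.1. Normed groups

All groups here are abelian, and $P$ denotes a finite complex. By extension over skeleta, in an $LC^\infty$ group a small map on a subcomplex of $P$ extends to a small map on $P$. In particular, sufficiently close maps that agree on a subcomplex are homotopic relative to it.

**Lemma A.1.** *Let $N\subset B$ be an $LC^{j-1}$ subgroup. For each $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that $\dim P\le j$, that $g:P\to B$ takes its values within $\delta$ of $N$, and that $g$ maps a subcomplex $P_0$ into $N$. Then $g$ is within $\varepsilon$ of a map $P\to N$ which agrees with it on $P_0$.*

**Proof.** Subdivide so that $g$ varies by less than $\delta$ on each simplex. Send the vertices outside $P_0$ to nearby points of $N$. Extend over successive skeleta, using translates of the $LC^{j-1}$ property. $\square$

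**Lemma A.2.** *Suppose that for each $\varepsilon>0$ there is $\delta>0$ such that every map $S^j\to A$ of norm $<\delta$ is homotopic, through maps of norm $<\varepsilon$, to maps of arbitrarily small norm. Then each such map extends to a map of the disc of norm $\le\varepsilon$.*

**Proof.** Apply the hypothesis successively with $\varepsilon,\varepsilon/2,\varepsilon/4,\dots$. Concatenate the homotopies on $[0,1)$. They converge uniformly to the zero map. $\square$

**Proof of Proposition 6.1.** The closure of $A$ contains a ball, so it is open. If $a\in A$ is small and $\gamma$ is a small path in $A$ ending close to $a$, then $a-\gamma$ joins $a$ to a much smaller element. So $A$ is $LC^0$ by Lemma A.2.

Assume that $A$ is $LC^{j-1}$, with $j\ge1$. A sufficiently small map $f:S^j\to A$ extends to $H:D^{j+1}\to\overline A$ of norm $<\varepsilon$. Given $\eta<\varepsilon$, triangulate the disc so that $H$ varies by less than $\eta$ on each simplex. By Lemma A.1 there is a map $H'$ from the $j$-skeleton to $A$ which extends $f$ and is within $\eta$ of $H$.

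In $\pi_j$ of the skeleton, the boundary sphere is a product of the boundaries $\partial\Delta$ of top simplices and their inverses, each joined to the base point by a path. Let $b$ be the image of such a path under $H'$. The homotopy
$$H'|_{\partial\Delta}-b(1)+b(t)$$
slides the corresponding sphere back to the base point. The resulting based sphere stays within $3\eta$ of $f(*)$, and so does any product of such spheres.

Thus $f$ is homotopic, in the ball of radius $5\varepsilon$ in $A$, to a map within $3\eta$ of the constant $f(*)$. Translate along a small path from $f(*)$ to $0$ and apply Lemma A.2. This shows that $A$ is $LC^j$.

Finally, by Lemma A.1, maps of spheres and discs into $\overline A$ can be approximated by maps into $A$, relative to any subcomplex already mapped into $A$. Close maps into $\overline A$ are homotopic. So the inclusion is a weak equivalence. $\square$

**Lemma A.3.** *Let $\pi:B\to A$ be a continuous open homomorphism with kernel $N$. If $B$ and $N$ are $LC^\infty$, then so is $A$, and $\pi_j(B,N)\to\pi_j(A)$ is an isomorphism for $j\ge1$.*

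**Proof.** We first prove a lifting statement.

$(*)$ *Given $j$ and $\varepsilon$, there is $\delta$ such that every map $f:P\to A$ with $\dim P\le j$ and $\|f\|<\delta$ admits maps $g:P\to B$ with $\|g\|<\varepsilon$ and $\|\pi g-f\|$ arbitrarily small. If $f$ vanishes on a subcomplex, $g$ can be taken to vanish there.*

For $j=0$ this is openness. In general, subdivide so that $f$ varies by less than $\eta$ on each simplex. By induction construct $g$ on the $(j-1)$-skeleton with $\|\pi g-f\|<\eta$.

Let $\Delta$ be a $j$-simplex outside the given subcomplex, and $v$ a vertex of $\Delta$. On $\partial\Delta$ the projection of $g-g(v)$ has norm $<3\eta$. By openness and Lemma A.1,
$$g-g(v)=g_1+g_2\quad\text{on }\partial\Delta,$$
where $g_1$ has values in $N$ and $\|g_2\|\to0$ as $\eta\to0$. Extend $g_1$ over $\Delta$ by a small map into $N$. Extend $g_2$ by a map into $B$ whose norm tends to $0$ with $\eta$. This proves $(*)$.

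Now let $f$ be a small sphere in $A$. Take $g$ as in $(*)$ and contract it by a small homotopy $g_t$. Then $f-\pi g+\pi g_t$ deforms $f$ to the arbitrarily small map $f-\pi g$. So $A$ is $LC^\infty$ by Lemma A.2.

Next, any $f:P\times[0,1]\to A$ vanishing on $P\times0$ is a finite sum of small maps vanishing there, namely
$$f(x,\min(t,t_{i+1}))-f(x,\min(t,t_i))$$
for a fine partition $(t_i)$. So it has arbitrarily accurate approximate lifts vanishing on $P\times0$. By subtraction, any exact lift on $P\times0$ of any homotopy $f$ extends to an approximate lift $g$.

If $f=0$ on a subcomplex $P_1$, the values of $g$ there are close to $N$. By Lemma A.1 and a small correction that vanishes on $P\times 0$, we may arrange that $g(P_1)\subset N$.

Close maps into $A$ are homotopic relative to the subcomplex on which they agree. The usual proof that a fibration induces $\pi_j(B,N)\cong\pi_j(A)$ therefore applies with these approximate lifts. $\square$

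### A.2. Proof of Theorem 2.2

We treat integral, mod $\nu$ and averaged chains together. In the averaged case all subcomplexes and maps are invariant under the linear isometry $\sigma$. Otherwise $\sigma$ is taken to be the identity.

The manifold $X$ is a Lipschitz semi-algebraic retract of a polyhedral neighborhood, and the conclusions pass to retracts. So we may replace $X$ by a finite simplicial complex $K$ in Euclidean space. After barycentric subdivision, $\Delta\cap\sigma\Delta$ is fixed pointwise for every simplex $\Delta$.

**Lemma A.4.** *Let $L\subset K$ be a subcomplex, possibly empty, and let $k\ge1$. If $S\in C_k(K)$ has $\partial S$ in $L$ and $\mathbf M(S)$ is small enough, then*
$$S=S'+\partial S'',\qquad S'\in C_k(L),\qquad \mathbf M(S')+\mathbf M(S'')\le C\,\mathbf M(S).$$

**Proof.** This is the Federer–Fleming argument. Take the simplices outside $L$ of dimension $>k$, in order of decreasing dimension, treating conjugate simplices together. In each one, project radially to the boundary from a point $a$ in its middle part.

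The projection and its linear homotopy have Jacobians $O(|x-a|^{-k})$. This function is integrable in $a$. So for a suitable $a$ outside the support, both resulting chains have $\alpha$-mass at most $C\,\mathbf M(S)$.

At the end the chain lies in the union of $L$ and the $k$-skeleton. Its multiplicity is constant on each $k$-simplex outside $L$. Nonzero multiplicities cost at least $1$, so these constants vanish when $\mathbf M(S)$ is small. $\square$

In particular $Z_d(L)\to Z_d(K)$ is a topological embedding. Taking $L$ empty, a cycle of positive dimension and small $\alpha$-mass bounds a chain of comparable $\alpha$-mass.

Given a map $f:(I^j,\partial I^j)\to(Z_d(K),0)$, choose a fine triangulation of $I^j$. The filling property just stated produces a chain map $\phi$ of degree $d$ such that $\phi(v)=f(v)$ at vertices, $\phi$ has small $\alpha$-mass on the other simplices, and $\phi$ vanishes on the boundary. Set
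$$\Phi[f]=[\phi(I^j)].$$
Such chain maps can be extended from subcomplexes. Applying this to $I^j\times[0,1]$ shows that $\Phi$ is well defined. It is natural for Lipschitz maps.

For $j=0$, let $\Phi$ be the homology class. It is bijective, because the boundaries form an open subgroup and $\partial S$ is joined to $0$ by the path $\partial(S\cap\{\ell\le t\})$ for a general linear function $\ell$. In the averaged case apply $1+\rho$ to such a path.

We now use induction on the number of simplices. Suppose first that $K=\Delta\cup\sigma\Delta$. Contract $K$ linearly and equivariantly to the orbit of a vertex, choosing a fixed vertex if there is one. The maps $h_{t*}$ of this contraction do not increase norms, and
$$\|h_{t*}T-h_{t'*}T\|\le C\,|t-t'|\,\mathbf M(T).$$
So they give a continuous deformation of $Z_d(K)$ onto a discrete group. It follows that $Z_d(K)$ is $LC^\infty$, and that $\pi_jZ_d(K)=0=H_{d+j}$ for $j\ge1$.

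Otherwise write $K=L\cup L'$ with $L,L'$ proper subcomplexes, and consider the sum map
$$\pi:Z_d(L)\oplus Z_d(L')\longrightarrow Z_d(K).$$
It is open, since a filling can be split into its parts on $L$ and on $L'\setminus L$. By Lemma A.4 its kernel is $Z_d(L\cap L')$ as a topological group. By induction and Lemma A.3, $Z_d(K)$ is $LC^\infty$ and there is a long exact sequence of homotopy groups.

The maps $\Phi$ carry this sequence to the Mayer–Vietoris sequence, up to sign. To check the connecting map, represent a relative class by a pair of maps $(g,g')$ which are opposite on $\partial I^j$. Choose their chain maps $\phi,\phi'$ to be opposite there, with values in $L\cap L'$. Then $\phi+\phi'$ is a chain map for $g+g'$, and $\partial\phi(I^j)=\phi(\partial I^j)$. The five lemma completes the proof. $\square$

## References

[A] F. J. Almgren, Jr., *The homotopy groups of the integral cycle groups*, Topology **1** (1962), 257–299.

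[B] A. Beilinson, *Remarks on Grothendieck's standard conjectures*, Contemp. Math. **571** (2012), 25–32.

[BH] A. Borel and A. Haefliger, *La classe d'homologie fondamentale d'un espace analytique*, Bull. Soc. Math. France **89** (1961), 461–513.

[Ch] H. Y. Cheng, *Geometric constructions of mod $p$ cohomology operations*, arXiv:2510.12574.

[Cl] H. Clemens, *Homological equivalence, modulo algebraic equivalence, is not finitely generated*, Publ. Math. IHÉS **58** (1983), 19–38.

[D] J.-P. Demailly, *Courants positifs extrémaux et conjecture de Hodge*, Invent. Math. **69** (1982), 347–374.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FHW] E. M. Friedlander, C. Haesemeyer and M. E. Walker, *Techniques, computations, and conjectures for semi-topological K-theory*, Math. Ann. **330** (2004), 759–807.

[FM] E. M. Friedlander and B. Mazur, *Filtrations on the homology of algebraic varieties*, Mem. Amer. Math. Soc., no. 529, 1994.

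[G] P. Griffiths, *On the periods of certain rational integrals, I, II*, Ann. of Math. **90** (1969), 460–541.

[GL] L. Guth and Y. Liokumovich, *Parametric inequalities and Weyl law for the volume spectrum*, arXiv:2202.11805.

[HLTV] R. Hardt, P. Lambrechts, V. Turchin and I. Volić, *Real homotopy theory of semi-algebraic sets*, Algebr. Geom. Topol. **11** (2011), 2477–2545.

[Hu] W. Hu, *Topology of rational equivalence closures and Lawson homology*, arXiv:2610.36913.

[Lam] T.-K. Lam, *Spaces of real algebraic cycles and homotopy theory*, Ph.D. thesis, SUNY Stony Brook, 1990.

[L] H. B. Lawson, Jr., *Algebraic cycles and homotopy theory*, Ann. of Math. **129** (1989), 253–291.

[LLM] H. B. Lawson, Jr., P. Lima-Filho and M.-L. Michelsohn, *Algebraic cycles and the classical groups, Part I: Real cycles*, arXiv:math/9912154.

[Me] M. Méo, *Chow forms and Hodge cohomology classes*, C. R. Math. Acad. Sci. Paris **352** (2014), 339–343.

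[Mi] E. Michael, *Continuous selections II*, Ann. of Math. **64** (1956), 562–580.

[S] S. Saks, *Theory of the Integral*, 2nd ed., Warsaw, 1937.

[T] B. Totaro, *Complex varieties with infinite Chow groups modulo 2*, Ann. of Math. **183** (2016), 363–375.

[W] B. White, *The deformation theorem for flat chains*, Acta Math. **183** (1999), 255–271.
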